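\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbf s}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\im}{im}

\title[Two-component $L$-space links]{A short computation of $\widehat{HFL}$ for two-component $L$-space links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beibei Liu proved that the link Floer homology $\widehat{HFL}$ of a two-component $L$-space link is determined by its $h$-function, and hence by Alexander polynomials and the linking number. We give a short proof which uses only long exact sequences. It produces a closed formula for the Poincar\'e polynomial in each Alexander grading.
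\end{abstract}

\maketitle

\section{Introduction}

In this article we compute $\widehat{HFL}$ of a two-component $L$-space link directly from the filtered Floer complex. A link in $S^3$ is an \emph{$L$-space link} if all sufficiently large integral surgeries on it are $L$-spaces. Let $L=L_1\cup L_2$ be such a link, oriented, with linking number $\ell$. Put $\F=\F_2$ and $\bH=(\Z+\ell/2)^2$, and let $\e_1,\e_2$ be the standard basis vectors. To each $\s=(s_1,s_2)\in\bH$ is associated a generalized Floer complex $A^-(\s)$ over $\F[U_1,U_2]$, recalled in Section 2. The $L$-space condition enters through the following consequence of the large surgery theorem of Manolescu and Ozsv\'ath \cite{MO}.

\begin{proposition}[{\cite[Section 2.2]{GN}, \cite[Proposition 1.11]{YL}}]\label{prop:free}
If $L$ is an $L$-space link, then $H_*(A^-(\s))$ is a free $\F[U_1]$-module of rank one for every $\s\in\bH$.
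\end{proposition}

The \emph{$h$-function} is defined by writing $-2h(\s)$ for the degree of the generator. Gorsky and N\'emethi \cite{GN} and Y.~Liu \cite{YL} computed $h$ from Alexander polynomials, and $HFL^-$ from $h$. B.~Liu \cite[Theorem 1.2]{BL} then proved that $h$ determines $\widehat{HFL}$. Her proof uses a spectral sequence from $HFL^-$ to $\widehat{HFL}$. She lists the twelve local patterns of $h$ for which the gradings allow a second differential, and settles eight of them by the symmetry $\s\mapsto-\s$.

Her theorem also follows from a stronger one: the full link Floer complex of $L$ is homotopy equivalent to a free resolution of its homology. This was proved for plumbed $L$-space links by Borodzik, B.~Liu and Zemke \cite{BLZ}, and for all two-component $L$-space links by Chen, Zemke and Zhou \cite[Theorem 1.2]{CZZ}, using Koszul duality. Hendricks, Stoffregen and Zemke \cite[Proposition 3.11]{HSZ} recently reproved it using $A_\infty$-deformations and the vanishing of certain Ext groups.

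We give a proof of B.~Liu's theorem which needs no spectral sequence, list of patterns, symmetry or $A_\infty$-structure. It does not recover the stronger statement about the full complex. To state the result, define
\begin{equation}\label{eq:p}
p_{\s}=\begin{cases}
q^{\,1-h(\s)-h(\s-\e_1)}&\text{if }h(\s-\e_1)+h(\s+\e_1)\neq 2h(\s),\\
0&\text{otherwise,}
\end{cases}
\end{equation}
and put $n_{\s}=q\,p_{\s-\e_2}+q^{-1}p_{\s+\e_2}$. The minimum of two Laurent polynomials in $q$ is taken coefficient by coefficient.

\begin{theorem}\label{thm:main}
Let $L=L_1\cup L_2$ be an oriented $L$-space link. For every $\s\in\bH$, the Poincar\'e polynomial $\sum_m q^m\dim_\F\widehat{HFL}_m(L,\s)$ equals
\begin{equation}\label{eq:main}
2p_{\s}+n_{\s}-(1+q)\bigl(\min(p_{\s},q^{-1}n_{\s})+\min(n_{\s},q^{-1}p_{\s})\bigr).
\end{equation}
In particular, $\widehat{HFL}(L,\s)$, with its absolute Maslov grading, is determined by the $h$-function. Hence it is determined by the symmetrized Alexander polynomials $\Delta_L,\Delta_{L_1},\Delta_{L_2}$ and the linking number $\ell$.
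\end{theorem}

The complex $\widehat{CFL}(\s)$ is obtained from $A^-(\s)$ by four quotients: for each component $L_i$ one divides by the next lower filtration level and by $U_i$. The order matters. Passing through $HFL^-$ means taking both filtration quotients first. We instead take both quotients belonging to $L_1$ first. The resulting complex has homology of dimension at most one, and this leaves no room for a higher differential when we take the quotients belonging to $L_2$.

The first step is the argument of Ozsv\'ath and Szab\'o for $L$-space knots \cite{OSlens}, applied to one row of the lattice. Rows of the $h$-function are also treated as staircases in \cite[Section 5.2]{CZZ}. Our Lemma \ref{lem:row}(b), which says that a map is nonzero whenever the gradings allow it, is an analogue of \cite[Lemma 3.3]{BL}.

The formula gives the rank bound of \cite[Corollary 1.4]{BL}, together with a description of the support. In Section 4 we apply the latter to the Thurston norm.

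\begin{corollary}\label{cor:rank}
The rank of $\widehat{HFL}(L,\s)$ is at most $4$. It is zero if and only if $n_{\s}=(q+q^{-1})p_{\s}$.
\end{corollary}

\section{Heegaard Floer link homology}

\subsection{$L$-space links}

We recall the definitions from \cite{OSlinks}. A Heegaard diagram for $L$, with two basepoints on each component, gives a graded free complex $CF^-$ over $\F[U_1,U_2]$ with a finite basis. Each $U_i$ has degree $-2$. We have $H_*(CF^-)=\F[U]$, where $1$ has degree $0$ and both $U_i$ act as $U$. (Some of our references complete with respect to the $U_i$. For these graded complexes this makes no difference.)

Each basis element $x$ has an Alexander grading $\alpha(x)=(\alpha_1(x),\alpha_2(x))\in\bH$. It extends to \emph{monomials} by $\alpha(U_1^aU_2^bx)=\alpha(x)-(a,b)$. The monomials with $\alpha_1\le s_1$ and $\alpha_2\le s_2$ span the subcomplex $A^-(\s)$. The quotient of $A^-(\s)$ by all monomials other than the basis elements $x$ with $\alpha(x)=\s$ is the complex $\widehat{CFL}(\s)$. Its homology is $\widehat{HFL}(L,\s)$.

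The next lemma is standard (see \cite[Section 2.2]{GN}), and we include its proof.

\begin{lemma}\label{lem:ideal}
The inclusion $A^-(\s)\subset CF^-$ identifies $H_*(A^-(\s))$ with the ideal $I(\s)=U^{h(\s)}\F[U]$. Moreover $h(\s-\e_i)-h(\s)\in\{0,1\}$.
\end{lemma}

\begin{proof}
For large $N$ we have $(U_1U_2)^NCF^-\subset A^-(\s)$, so the image of $H_*(A^-(\s))$ in $\F[U]$ contains $U^{2N}$. A nonzero map between free $\F[U_1]$-modules of rank one is injective, and the degree of the generator determines the image. The inclusions $U_iA^-(\s)\subset A^-(\s-\e_i)\subset A^-(\s)$ now give $UI(\s)\subset I(\s-\e_i)\subset I(\s)$.
\end{proof}

Under these identifications, inclusions between the complexes $A^-(\s)$ induce inclusions of ideals, and $U_i\colon A^-(\s)\to A^-(\s-\e_i)$ induces multiplication by $U$.

\subsection{Alexander polynomials of $L$-space links}

This subsection is needed only for the last sentence of Theorem \ref{thm:main}. Normalize $\Delta_{L_i}(1)=1$ and write
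\[
(t_1t_2)^{1/2}\Delta_L(t_1,t_2)=\sum_{\mathbf v\in\bH}a_{\mathbf v}\,t_1^{v_1}t_2^{v_2},
\qquad
\Delta_{L_i}(t)\sum_{j\ge0}t^{-j}=\sum_{k\in\Z}a^{(i)}_k\,t^k .
\]
The polynomial $\Delta_L$ is only defined up to sign. We use the following theorem of Gorsky and N\'emethi, as does \cite{BL}.

\begin{proposition}[{\cite[Theorem 2.2.11]{GN}; see also \cite[Theorem 3.15]{BG}}]\label{prop:alex}
If $L$ is an $L$-space link, there is a sign $\varepsilon=\pm1$ such that, for all $\s\in\bH$,
\[
h(\s)=\sum_{k>s_1-\ell/2}a^{(1)}_k+\sum_{k>s_2-\ell/2}a^{(2)}_k-\varepsilon\sum_{v_1>s_1,\ v_2>s_2}a_{\mathbf v}.
\]
\end{proposition}

The sign carries no further information, as in \cite[Definition 5.12]{YL}. It is irrelevant if $\Delta_L=0$. Otherwise choose $\mathbf v$ maximal, in the coordinatewise order, with $a_{\mathbf v}\ne0$. Then
\[
h(\mathbf v-\e_1-\e_2)-h(\mathbf v-\e_1)=a^{(2)}_{v_2-\ell/2}-\varepsilon a_{\mathbf v}.
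\]
The left side lies in $\{0,1\}$, while the two signs give values of the right side which differ by at least $2$. So only one sign is possible, and $\Delta_L,\Delta_{L_1},\Delta_{L_2},\ell$ determine $h$.

\section{Computation of $\widehat{HFL}$ for $L$-space links with two components}

Write $P(V)=\sum_m q^m\dim V_m$ for a finite-dimensional graded vector space $V$, and $P(C)=P(H_*(C))$ for a complex $C$.

\subsection{The quotient belonging to the first component}

Let $K(\s)=A^-(\s)/A^-(\s-\e_1)$. It has a basis of monomials with $\alpha_1=s_1$ and $\alpha_2\le s_2$. Multiplication by $U_1$ embeds $K(\s+\e_1)$ in $K(\s)$, and we define $B(\s)$ by the exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow K(\s+\e_1)\xrightarrow{\ U_1\ }K(\s)\longrightarrow B(\s)\longrightarrow0 .
\end{equation}
Thus $B(\s)$ has a basis consisting of the monomials $U_2^bx$ with $\alpha_1(x)=s_1$ and $\alpha_2(x)-b\le s_2$. Inclusion and multiplication by $U_2$ map the sequence \eqref{eq:ses} for $\s$ to those for $\s+\e_2$ and $\s-\e_2$, respectively. They induce injective chain maps
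\[
\iota\colon B(\s)\to B(\s+\e_2),\qquad U_2\colon B(\s)\to B(\s-\e_2).
\]

\begin{lemma}\label{lem:row}
\textup{(a)} $P(B(\s))=p_{\s}$. In particular $\dim H_*(B(\s))\le1$.

\textup{(b)} Let $\phi\colon B(\s)\to B(\s')$ be $\iota$ or $U_2$, and let $-2k$ be its degree. If $H_m(B(\s))$ and $H_{m-2k}(B(\s'))$ are both nonzero, then $\phi_*$ is an isomorphism.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ideal}, $H_*(K(\s))=I(\s)/I(\s-\e_1)$, which lies in even degrees. So the long exact sequence of \eqref{eq:ses} becomes
\begin{equation}\label{eq:four}
0\to H_{\mathrm{odd}}(B(\s))\to\frac{I(\s+\e_1)}{I(\s)}\xrightarrow{\ U\ }\frac{I(\s)}{I(\s-\e_1)}\to H_{\mathrm{even}}(B(\s))\to0,
\end{equation}
where the connecting map on the left raises the degree by one. The left quotient is zero or spanned by $U^{h(\s)-1}$. The right quotient is zero or spanned by $U^{h(\s)}$.

If both quotients vanish, or neither does, the middle map is an isomorphism and $H_*(B(\s))=0$. This happens exactly when $h(\s)-h(\s+\e_1)=h(\s-\e_1)-h(\s)$. Otherwise \eqref{eq:four} identifies $H_*(B(\s))$ with the one nonzero quotient. If this is the left one, the homology has degree $1-2h(\s)$, and $h(\s-\e_1)=h(\s)$. If it is the right one, the homology has degree $-2h(\s)$, and $h(\s-\e_1)=h(\s)+1$. Either way the degree is $1-h(\s)-h(\s-\e_1)$. This proves (a).

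In (b), the two groups have degrees of the same parity. So they are identified with the quotients on the same side of \eqref{eq:four}, for $\s$ and for $\s'$. By naturality, $\phi_*$ is induced on these quotients by multiplication by $U^k$. Each quotient is spanned by a power of $U$, and the hypothesis on degrees says that the second power is $U^k$ times the first.
\end{proof}

\subsection{Proof of the main theorem}

Let $0\to C'\to C\to C''\to0$ be an exact sequence of complexes, with maps of degree zero, where $C'$ and $C$ have finite-dimensional homology. If $\psi\colon H_*(C')\to H_*(C)$ is the induced map, the long exact sequence gives
\begin{equation}\label{eq:count}
P(C'')=P(\operatorname{coker}\psi)+qP(\ker\psi)=P(C)+qP(C')-(1+q)P(\im\psi).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\s$ and write $B=B(\s)$, $p=p_{\s}$, $n=n_{\s}$. Consider the subcomplexes
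\[
X=\iota B(\s-\e_2),\qquad Y=U_2B(\s+\e_2)
\]
of $B$. The first is spanned by the basis monomials with $\alpha_2<s_2$, and the second by those divisible by $U_2$. Therefore
\[
B/(X+Y)=\widehat{CFL}(\s),
\]
and $X\cap Y=\iota U_2B=U_2\iota B$ is a copy of $B$ with degrees lowered by $2$. The inclusions induce maps
\[
H_*(X\cap Y)\xrightarrow{\ f\ }H_*(X)\oplus H_*(Y)\xrightarrow{\ g\ }H_*(B).
\]
By Lemma \ref{lem:row}(a), these three groups have Poincar\'e polynomials $q^{-2}p$, $q^{-1}n$ and $p$, and the outer two have dimension at most one. The components of $f$ are $U_2$ and $\iota$, and those of $g$ are $\iota$ and $U_2$. By Lemma \ref{lem:row}(b), each of $f$ and $g$ is nonzero whenever its source and target are nonzero in a common degree. Hence
\[
P(\im f)=\min(q^{-2}p,q^{-1}n),\qquad P(\im g)=\min(p,q^{-1}n).
\]

Next, the map $H_*(X+Y)\to H_*(B)$ has the same image as $g$. Indeed, suppose $H_m(B)\ne0$. Since $\dim H_*(B)\le1$, we have
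\[
H_{m-1}(X\cap Y)\cong H_{m+1}(B)=0.
\]
So $H_m(X)\oplus H_m(Y)\to H_m(X+Y)$ is onto, by the Mayer--Vietoris sequence.

Now apply \eqref{eq:count} to the exact sequences
\[
0\to X\cap Y\to X\oplus Y\to X+Y\to0,\qquad
0\to X+Y\to B\to\widehat{CFL}(\s)\to0.
\]
We obtain
\begin{align*}
P(X+Y)&=q^{-1}n+q^{-1}p-(1+q)\min(q^{-2}p,q^{-1}n),\\
P(\widehat{CFL}(\s))&=p+qP(X+Y)-(1+q)\min(p,q^{-1}n).
\end{align*}
Substituting the first line into the second gives \eqref{eq:main}. The last assertion of the theorem follows from Section 2.2.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rank}]
If $p=0$, then \eqref{eq:main} equals $n$, and both claims are clear. If $p=q^m$, let $r$ count how many of $q^{m+1}$ and $q^{m-1}$ occur in $n$. The rank is $2+n(1)-2r$, and $r\le n(1)\le2$. So the rank is at most $4$. It vanishes exactly when $r=2$, that is, when $n=(q+q^{-1})p$.
\end{proof}

\begin{example}
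Each array below lists the nine values of $h$ around a central point $\s$, with $s_1$ increasing to the right and $s_2$ increasing upwards.
\[
\begin{pmatrix}2&1&1\\2&2&1\\3&2&2\end{pmatrix}\qquad
\begin{pmatrix}2&1&1\\2&1&1\\3&2&2\end{pmatrix}\qquad
\begin{pmatrix}2&1&0\\2&1&1\\3&2&2\end{pmatrix}
\]
The first is the two-bridge link $b(20,-3)$ at the origin \cite[Example 3.8]{BL}. Here $p=q^{-3}$ and $n=2q^{-3}$, so \eqref{eq:main} gives $4q^{-3}$. The second is $L7n1$ at the origin \cite[Example 4.3]{BL}. Here $p=q^{-2}$ and $n=2q^{-3}$, giving $q^{-2}+q^{-3}$. The third is Case $(2b)$ of \cite[Section 3.2]{BL}, one of the patterns settled there by symmetry. Here $p=q^{-2}$ and $n=q^{-3}$, giving $q^{-2}$. All three answers agree with \cite{BL}.
\end{example}

\section{Application to the Thurston norm}

Suppose that no component of $L$ is an unknot split from the other component. Let $\xi\in H^1(S^3-L;\R)$ take the values $\xi_1,\xi_2$ on the two meridians, and let $\|\xi\|_T$ be the Thurston norm of its Poincar\'e dual. Ozsv\'ath and Szab\'o \cite[Theorem 1.1]{OSnorm} proved that $\|\xi\|_T+|\xi_1|+|\xi_2|$ is twice the maximum of $|s_1\xi_1+s_2\xi_2|$ over the support of $\widehat{HFL}(L)$. B.~Liu deduced that the Alexander polynomials and $\ell$ determine the norm \cite[Theorem 1.5]{BL}. Corollary \ref{cor:rank} makes this explicit.

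\begin{corollary}
For a two-component $L$-space link as above,
\[
\|\xi\|_T=2\max\bigl\{|s_1\xi_1+s_2\xi_2| : \s\in\bH,\ n_{\s}\ne(q+q^{-1})p_{\s}\bigr\}-|\xi_1|-|\xi_2|.
\]
\end{corollary}

\end{document}
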